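\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\id}{id}
\newcommand{\E}{\mathbb{E}}

\title[Extendible bilinear forms and unconditional bases]{Extendibility of bilinear forms and unconditional bases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Carando and Sevilla-Peris that characterizes $c_0$, among Banach spaces with an unconditional basis, by the extendibility of all its bilinear forms. The proof tests the hypothesis on one diagonal form of finite rank, and gives the same constant as the original one.
\end{abstract}

\maketitle

\section{Introduction}

The Hahn-Banach theorem has no general counterpart for bilinear forms. Arens \cite{Ar51} showed that these can always be extended to the biduals, but for other superspaces an extension need not exist. A continuous bilinear form on $X\times Y$ is called \emph{extendible} if it has a continuous bilinear extension to $E\times F$ whenever $E\supset X$ and $F\supset Y$ are Banach spaces. The study of such forms goes back to Grothendieck \cite{Gr53}; see \cite{CaGaJa01,JaPaPGVi07,KiRy98} for later work. Carando and Sevilla-Peris \cite[Theorem~1.1]{CaSe14} determined which spaces with an unconditional basis carry only extendible forms.

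\begin{theorem}\label{main}
Let $X$ be an infinite dimensional Banach space with an unconditional basis. Then every bilinear form on $X\times X$ is extendible if and only if $X$ is isomorphic to $c_0$.
\end{theorem}

They obtain this from a stronger statement \cite[Theorem~2.2]{CaSe14}, in which the second factor is an arbitrary infinite dimensional space. Their proof has three stages. First, the basis is shown to be shrinking, by means of a theorem of James, a lemma of Kirwan and Ryan \cite{KiRy98} and the local theory of operator ideals. Next, Dvoretzky's theorem, Grothendieck's inequality and the duality of tensor norms are used to show that all operators from $X^*$ to $\ell_2$ are absolutely summing. Finally, a theorem of Lindenstrauss and Pe{\l}czy\'nski \cite{LiPe68} identifies $X^*$ with $\ell_1$, and the conclusion is carried back to $X$.

Our purpose is to replace the three stages by one estimate. Let $(e_k)_k$ be the normalized basis and put
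\[
\lambda_n=\sup_{\|\varphi\|\le1}\ \sum_{k=1}^n|\varphi(e_k)| .
\]
The basis is equivalent to that of $c_0$ exactly when these numbers are bounded. Since $|\varphi(e_k)|^2\le|\varphi(e_k)|$, the weak $\ell_2$ norm of $e_1,\dots,e_n$ is at most $\sqrt{\lambda_n}$. On the other hand, extending a suitable diagonal form bounds $\lambda_n$ by a fixed multiple of that same norm. Thus $\lambda_n\le C\sqrt{\lambda_n}$, that is, $\lambda_n\le C^2$. This is carried out in Theorem~\ref{basis}, which is the stronger statement of \cite{CaSe14}, with the same constant.

The argument needs two textbook facts, Grothendieck's inequality and the Dvoretzky-Rogers lemma. The original proof also depends on both (on the second through the much deeper theorem of Dvoretzky). We include their short proofs, so that nothing is assumed beyond a first course in functional analysis.

The closest earlier argument is that of Lindenstrauss and Pe{\l}czy\'nski \cite[Theorem~4.2]{LiPe68}, and the idea of testing a summability hypothesis on diagonal maps built from an unconditional basis and Dvoretzky-Rogers vectors is theirs. For related work on dominated forms and polynomials see \cite{BoPe06,BoPeRu10}. Bounding a quantity by a smaller power of itself is also a familiar device, used for instance in Maurey's extrapolation theorem (see \cite[Chapter~3]{DiJaTo95}). What we add is the observation that these ideas can be applied to $\lambda_n$ directly, without finding the structure of $X^*$ first.

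\subsection{Preliminaries}

Banach spaces may be real or complex, and all bilinear forms are continuous. The closed unit ball of $X$ is $B_X$. We regard $X$ as a subspace of $\ell_\infty(B_{X^*})$ through the isometry $x\mapsto(\varphi(x))_{\varphi}$. The weak $\ell_2$ norm of $x_1,\dots,x_n\in X$ is
\[
w_2\big((x_k)_{k=1}^n\big)=\sup_{\varphi\in B_{X^*}}\Big(\sum_{k=1}^n|\varphi(x_k)|^2\Big)^{1/2}.
\]

For an extendible form $B$ on $X\times Y$, let $\|B\|_{\mathcal E}$ be the infimum of the norms of its extensions to $\ell_\infty(B_{X^*})\times\ell_\infty(B_{Y^*})$. This is the usual extendible norm. If all forms on $X\times Y$ are extendible, then restriction to $X\times Y$ is a surjection between the corresponding Banach spaces of bilinear forms. The open mapping theorem then gives a constant $K$ such that
\begin{equation}\label{K}
\|B\|_{\mathcal E}\le K\|B\|\qquad\text{for every bilinear form $B$ on $X\times Y$.}
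\end{equation}

If $(e_k)_k$ is an unconditional basis of $X$ with coordinate functionals $(e_k^*)_k$, its unconditional constant is the least $U$ such that
\begin{equation}\label{U}
\Big\|\sum_{k=1}^n\theta_k\,e_k^*(x)\,e_k\Big\|\le U\|x\|
\end{equation}
for all $n$, all $x\in X$ and all scalars with $|\theta_k|\le1$.

\subsection{Two classical results}

Nothing in this subsection is new, and a reader who knows the two statements can go on to Section~\ref{section-main}. The first is Grothendieck's inequality \cite{Gr53}. We give the standard proof by truncation (see \cite[Chapter~1]{DiJaTo95}, and compare \cite{Bl87}).

\begin{proposition}\label{GT}
There is a universal constant $K_G$ such that, for every bilinear form $A$ on $\ell_\infty(I)\times\ell_\infty(J)$ and all $f_1,\dots,f_n\in\ell_\infty(I)$ and $g_1,\dots,g_n\in\ell_\infty(J)$,
\[
\Big|\sum_{k=1}^nA(f_k,g_k)\Big|\le K_G\|A\|\,\Big\|\sum_{k=1}^n|f_k|^2\Big\|_\infty^{1/2}\,\Big\|\sum_{k=1}^n|g_k|^2\Big\|_\infty^{1/2}.
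\]
\end{proposition}

From now on $K_G$ denotes the least such constant, which is Grothendieck's constant.

\begin{proof}
By density we may suppose that the functions take finitely many values. Restricting $A$ to functions that are constant on the pieces of suitable finite partitions, we may then suppose that $I$ and $J$ are finite. Let $\|A\|=1$, and let $M$ be the least constant for which the inequality holds for this $A$ and all finite families. It is finite, by the Cauchy-Schwarz inequality applied to each entry of the matrix of $A$.

Suppose that $\sum|f_k|^2\le1$ and $\sum|g_k|^2\le1$, and put $F=\sum\varepsilon_kf_k$ and $G=\sum\varepsilon_kg_k$, where the $\varepsilon_k$ are independent uniform signs. Expanding, we have $\E|F|^2\le1$ and $\E|F|^4\le3$ at each point of $I$. Let $F'$ have the same argument as $F$ and modulus $\min(|F|,\sqrt3)$. Since $t-\sqrt3\le t^2/(4\sqrt3)$ for all real $t$, we get $\E|F-F'|^2\le1/16$ at each point. Define $G'$ in the same way. Then
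\[
\sum_{k=1}^nA(f_k,g_k)=\E A(F,G)=\E A(F',G')+\E A(F-F',G)+\E A(F',G-G').
\]
The first term on the right has modulus at most $3$. The expectations are finite sums, so the definition of $M$ bounds each of the other two by $M/4$. Hence $M\le3+M/2$, and $M\le6$.
\end{proof}

The second is a form of the Dvoretzky-Rogers lemma \cite{DvRo50}, with the usual proof by maximizing a determinant (compare \cite[Chapter~1]{DiJaTo95}).

\begin{proposition}\label{DR}
If $Y$ is infinite dimensional, then for every $n$ and every $\delta>0$ there are norm one vectors $y_1,\dots,y_n\in Y$ with $w_2\big((y_k)_{k=1}^n\big)\le1+\delta$.
\end{proposition}

\begin{proof}
Fix a subspace $Z\subset Y$ of dimension $N>n$ and a basis of $Z$. Among the contractions $u:\ell_2^N\to Z$, choose one for which $|\det u|$ is largest. If $P$ is an orthogonal projection on $\ell_2^N$ of rank at least $N-n$, then $u(\id+P)$ has norm at most $1+\|uP\|$, and its determinant has modulus at least $2^{N-n}|\det u|$. By maximality, $2^{N-n}\le(1+\|uP\|)^N$, that is,
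\[
\|uP\|\ge c:=2^{1-n/N}-1.
\]
We can therefore choose, one after another, orthonormal vectors $h_1,\dots,h_n$ with $\|uh_k\|\ge c$. Put $y_k=uh_k/\|uh_k\|$. For $\psi\in B_{Y^*}$, Bessel's inequality gives $\sum_k|\psi(y_k)|^2\le c^{-2}\|\psi\circ u\|^2\le c^{-2}$. It remains to note that $c\to1$ as $N\to\infty$.
\end{proof}

\section{Extension of bilinear forms on spaces with an unconditional basis}\label{section-main}

We start from the well-known fact that an extendible form $B$ on $X\times Y$ satisfies
\begin{equation}\label{dominated}
\Big|\sum_{k=1}^nB(x_k,y_k)\Big|\le K_G\,\|B\|_{\mathcal E}\;w_2\big((x_k)_{k=1}^n\big)\,w_2\big((y_k)_{k=1}^n\big)
\end{equation}
for all $x_k\in X$ and $y_k\in Y$. Indeed, this is Proposition~\ref{GT} applied to the extensions of $B$ to $\ell_\infty(B_{X^*})\times\ell_\infty(B_{Y^*})$.

\begin{theorem}\label{basis}
Let $X$ have a normalized unconditional basis $(e_k)_k$ with unconditional constant $U$, and let $Y$ be an infinite dimensional Banach space. Suppose that all bilinear forms on $X\times Y$ are extendible, and let $K$ be as in \eqref{K}. Then, for all scalars $a_1,\dots,a_n$,
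\[
U^{-1}\max_k|a_k|\le\Big\|\sum_{k=1}^na_ke_k\Big\|\le(K_GKU)^2\max_k|a_k| .
\]
In particular, $X$ is isomorphic to $c_0$.
\end{theorem}

\begin{proof}
The left inequality is immediate from \eqref{U}. For the right one, fix $n$ and put
\[
\lambda=\sup_{\varphi\in B_{X^*}}\sum_{k=1}^n|\varphi(e_k)|\le n .
\]
We have $\|\sum a_ke_k\|\le\lambda\max_k|a_k|$, so it is enough to bound $\lambda$. Since $|\varphi(e_k)|^2\le|\varphi(e_k)|$ for every $\varphi\in B_{X^*}$, we also have
\begin{equation}\label{root}
w_2\big((e_k)_{k=1}^n\big)\le\sqrt\lambda .
\end{equation}

Let $\delta>0$ and take $y_1,\dots,y_n$ as in Proposition~\ref{DR}. Given $\varphi\in B_{X^*}$, choose $\psi_k\in B_{Y^*}$ with $\psi_k(y_k)\varphi(e_k)=|\varphi(e_k)|$, and define
\[
B(x,y)=\varphi\Big(\sum_{k=1}^n\psi_k(y)\,e_k^*(x)\,e_k\Big).
\]
Then $\|B\|\le U$ by \eqref{U}, and $B(e_k,y_k)=|\varphi(e_k)|$. Hence \eqref{dominated}, \eqref{K} and \eqref{root} give
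\[
\sum_{k=1}^n|\varphi(e_k)|=\sum_{k=1}^nB(e_k,y_k)\le K_GKU\,(1+\delta)\sqrt\lambda .
\]
Taking the supremum over $\varphi$ and letting $\delta\to0$, we obtain $\lambda\le K_GKU\sqrt\lambda$. Therefore $\lambda\le(K_GKU)^2$.
\end{proof}

For a $1$-unconditional basis the constant is $(K_GK)^2$, which is the one found in \cite{CaSe14}.

\begin{proof}[Proof of Theorem~\ref{main}]
The ``only if'' part is Theorem~\ref{basis} with $Y=X$. The converse is standard. Let $j:X\to c_0$ be an isomorphism and let $B$ be a bilinear form on $X\times X$. Define $T:c_0\to c_0^*$ by $(Ta)(b)=B(j^{-1}a,j^{-1}b)$, so that $T^{**}$ maps $\ell_\infty$ into $\ell_\infty^*$. Given $E\supset X$ and $F\supset X$, apply the Hahn-Banach theorem to each coordinate of $j$ to get bounded extensions $u:E\to\ell_\infty$ and $v:F\to\ell_\infty$ of $j$. Then $(x,y)\mapsto(T^{**}ux)(vy)$ extends $B$ to $E\times F$.
\end{proof}

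We close with two comments. First, the bound for $\lambda$ does not use that the $e_k$ span $X$. Suppose that \eqref{K} holds with $Y$ infinite dimensional, and let $P_1,\dots,P_n$ be projections on $X$ such that $P_iP_k=0$ for $i\ne k$ and $\|\sum\theta_kP_k\|\le U$ whenever $|\theta_k|\le1$. Taking for $e_k$ any norm one vector in $P_kX$, and $B(x,y)=\varphi(\sum\psi_k(y)P_kx)$, the same proof gives
\begin{equation}\label{blocks}
\Big\|\sum_{k=1}^nx_k\Big\|\le(K_GKU)^2\max_k\|x_k\|\qquad\text{for all }x_k\in P_kX.
\end{equation}
This applies, with $U=1$, to disjointly supported vectors of a Banach sequence space. In particular the canonical vectors of such a space are $(K_GK)^2$-equivalent to the basis of $c_0$, which is the implication (i)$\Rightarrow$(ii) of \cite[Corollary~2.3]{CaSe14}.

Second, for sequence spaces that are not spanned by their canonical vectors, the converse of that implication needs a further hypothesis. Split $\mathbb N$ into infinite sets $A_1,A_2,\dots$, and let $X$ consist of the sequences for which
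\[
\|x\|=\max\Big\{\|x\|_\infty,\ \sum_{k=1}^\infty\limsup_{m\in A_k}|x_m|\Big\}
\]
is finite. This is a Banach sequence space in the sense of \cite{CaSe14}, and its canonical vectors span $c_0$ isometrically. But the indicator functions of $A_1,\dots,A_n$ have norm $1$ while their sum has norm $n$, so by \eqref{blocks} some bilinear form on $X\times X$ is not extendible. The main theorems of \cite{CaSe14} are not affected by this example.

\end{document}
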